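\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cell}[1]{\lfloor #1 \rfloor}

\title{A Simple $3/4$-Approximation for Unit Interval Selection\\ in Random Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textsf{Unit Interval Selection}, we are given unit-length intervals on the line and look for a largest subset $OPT$ of pairwise disjoint ones. Alexandru, Diddapur, Halld\'orsson, Konrad and Naidu [STACS'26] showed that, when the intervals are streamed in uniform random order, a deterministic one-pass algorithm with $O(|OPT|)$ words of memory achieves an expected approximation factor of $0.7401$. Their algorithm is recursive and runs on shifted windows of length $5000$, and the factor is found by evaluating a recurrence on a computer.

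\vspace{0.1cm}

We give a short, self-contained proof of this theorem, with the better factor $3/4$. Our algorithm stores at most $16\,|OPT|$ intervals and uses neither recursion nor shifted windows.

\vspace{0.1cm}

The algorithm grows two greedy chains out of every occupied unit cell, one in each direction. For the analysis, we scan $OPT$ from left to right and cut it into blocks that the chains fully recover, giving up one interval per cut. The next interval given up is equally likely to be the third, the fourth or the fifth, so the expected loss is at most one in four.
\end{abstract}

\section{Introduction}

A one-pass streaming algorithm sees each input item once and has room to remember only a few of them. In the \textsf{Unit Interval Selection} problem, the items are $n$ closed intervals of length one, and the algorithm has to report as many pairwise disjoint input intervals as it can. The memory budget is $O(|OPT|)$ words, where $OPT$ is an optimal solution and a word holds one interval.

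For adversarial arrival orders, Emek, Halld\'orsson and Ros\'en \cite{ehr16} proved that the best approximation factor within this budget is $2/3$, and Cabello and P\'erez-Lantero \cite{cp17} gave another algorithm that attains it. Alexandru, Diddapur, Halld\'orsson, Konrad and Naidu \cite{adhkn26} recently separated random order from adversarial order. Their main theorem gives a deterministic algorithm whose expected approximation factor on uniformly ordered streams is $0.7401$. They also show that an expected factor of $8/9+\epsilon$ requires $\Omega(n)$ bits.

The proof of the $0.7401$ bound, which is the only one we are aware of, has four parts: a recursive algorithm for a window of length $\Delta$, a monotonicity lemma that reduces its analysis to inputs of disjoint intervals, a shifting argument that extends it to the whole line, and a numerical evaluation of a recurrence for $\Delta=5000$. The constant in the resulting space bound is $\Delta^{\Theta(\Delta)}$. In this paper, we show that all four parts can be avoided.

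\subsection{Our Results}

Our main result contains the main theorem of \cite{adhkn26}, since $3/4>0.7401$.

\begin{restatable}{theorem}{MAIN}\label{thm:main}
\textsf{Unit Interval Selection} admits a deterministic one-pass streaming algorithm that uses $O(|OPT|)$ words of space and, on every instance presented in uniform random order, outputs a solution of expected size at least $\frac34|OPT|$.
\end{restatable}

The proof relies on no earlier result and can be checked by hand. The algorithm never holds more than $16\,|OPT|$ intervals, and it remains a $2/3$-approximation in every arrival order. Increasing its only parameter improves the factor a little further.

\begin{restatable}{theorem}{LONG}\label{thm:long}
For every constant $\epsilon>0$, the factor $3/4$ in Theorem~\ref{thm:main} can be replaced by $\frac{e^2-1}{e^2+1}-\epsilon$, where $\frac{e^2-1}{e^2+1}\approx 0.7616$.
\end{restatable}

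\subsection{Techniques}

\paragraph{The Algorithm.}
Our starting point is the building block of \cite{adhkn26}: keep the left-most interval beyond a given integer, and pass the intervals that arrive to its right on to a next level. In \cite{adhkn26}, the next level is a full copy of the algorithm, which branches again at every integer and in both directions. In our algorithm, it is a single variable. This turns the recursion tree into a \emph{chain} of four variables, and we keep one such chain and one mirrored chain for each unit cell that the input touches. Keeping the left-most and right-most interval of a region goes back to the adversarial order algorithms (see \cite{cp17}). The chains are updated much like the table in the classical algorithm for longest increasing subsequences \cite{f75}.

\paragraph{The Analysis.}
If consecutive optimal intervals arrive from left to right, then a chain finds equally many disjoint intervals, possibly displaced to the left. If they arrive from right to left, then a mirrored chain does the same, with displacements to the right. A run of the first kind followed by a run of the second kind is therefore recovered in full, because the two solutions move \emph{away} from each other. Apart from the length of the chains, the only obstacle is a \emph{valley}: an optimal interval that arrives before both of its neighbours. Valleys are also the event behind the lower bound of \cite{adhkn26}.

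The analysis in \cite{adhkn26} conditions on the optimal interval that arrives first. It loses nothing if this interval is at an end, and otherwise it cuts the instance next to it. Our main departure is to choose the cuts in spatial order rather than in arrival order. We scan $OPT$ from left to right, and discard an interval only when it would complete a valley or make the current block too long. As in the shifting technique of Hochbaum and Maass \cite{hm85}, the discarded intervals keep the solutions of different blocks apart. Here, however, the cuts adapt to the arrival order, and they exist only in the analysis.

\subsection{Further Related Work}

Streaming interval selection has also been studied with weights and deletions \cite{ddk23} and in sliding windows \cite{ak24}. Random arrivals have been considered for online interval selection, with irrevocable decisions \cite{gkk24} and with revocable acceptances \cite{bk24,llp26}. An online algorithm must hold a feasible solution at all times, whereas ours stores overlapping candidates and chooses among them at the end.

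\subsection{Outline}

Section~\ref{sec:prelims} fixes notation, Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists open questions. Theorem~\ref{thm:long} is proved in Appendix~\ref{app:long}, which is not needed for the main result.

\section{Preliminaries}\label{sec:prelims}

We identify the interval $[x,x+1]$ with the number $x$. Two intervals $x\le y$ are then disjoint, or \emph{independent}, exactly when $y>x+1$. The \emph{cell} of $x$ is the integer $\cell{x}$.

\begin{observation}\label{obs:cells}
Intervals whose cells differ by at least two are independent.
\end{observation}
\begin{proof}
If $\cell{y}\ge\cell{x}+2$, then $y\ge\cell{x}+2>x+1$.
\end{proof}

Fix an optimal solution $OPT=\{o_1<\dots<o_\alpha\}$, independently of the arrival order, so that $o_{i+1}>o_i+1$ for all $i<\alpha$. We generate the random order by giving the input intervals independent uniform arrival times in $[0,1]$, which are distinct with probability one. We write $t_i$ for the arrival time of $o_i$. The algorithm sees only the order, not the times.

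\section{The Chain Algorithm}\label{sec:alg}

Algorithm~\ref{alg:chains} has an integer parameter $k\ge2$, and Theorem~\ref{thm:main} uses $k=4$. A cell $c$ becomes \emph{active} when its first interval arrives. From then on, $\ell_c[1]$ is the left-most interval seen in $c$. For $d\ge2$, the variable $\ell_c[d]$ is the left-most interval that, when it arrived, was independent of and to the right of $\ell_c[d-1]$. The chain $r_c$ is the mirror image. We write $K$ for the set of intervals stored at the end of the stream, and $OUT$ for the output.

\begin{algorithm}[ht]
\caption{Algorithm $\cA_k$}\label{alg:chains}
\textbf{Initialisation:} No cell is active.

\smallskip
\textbf{During the Stream:}
\begin{algorithmic}[1]
\For{\textbf{each} arriving interval $x$}
  \State $c\gets\cell{x}$
  \If{$c$ is not active}
    \State activate $c$, and set $\ell_c[d]\gets+\infty$ and $r_c[d]\gets-\infty$ for $d=1,\dots,k$
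  \EndIf
  \State $\ell_c[1]\gets\min\{\ell_c[1],x\}$ \ and \ $r_c[1]\gets\max\{r_c[1],x\}$ \label{line:head}
  \For{\textbf{each} active cell $z$ and \textbf{each} $d=2,\dots,k$}
    \State \textbf{if} $\ell_z[d-1]+1<x<\ell_z[d]$ \textbf{then} $\ell_z[d]\gets x$ \label{line:chain}
    \State \textbf{if} $r_z[d]<x<r_z[d-1]-1$ \textbf{then} $r_z[d]\gets x$
  \EndFor
\EndFor
\end{algorithmic}

\smallskip
\textbf{Output:} A largest independent subset of the set $K$ of all finite values $\ell_c[d]$ and $r_c[d]$.
\end{algorithm}

\subsection{Recovering Blocks}

A \emph{block} is a non-empty sequence $o_i,\dots,o_j$ of consecutive optimal intervals. It has a \emph{valley} if $t_{v-1}>t_v<t_{v+1}$ for some $v$ with $i<v<j$. A block is \emph{good} if it has at most $k$ intervals and no valley. The following lemma holds for every arrival order, regardless of the other intervals in the stream.

\begin{lemma}\label{lem:block}
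If $o_i,\dots,o_j$ is a good block, then $K$ contains $j-i+1$ pairwise independent intervals whose cells lie in $\{\cell{o_i},\dots,\cell{o_j}\}$.
\end{lemma}
\begin{proof}
As there is no valley, the arrival times never rise after they have fallen. Hence, there is a $p\in\{i,\dots,j\}$ with
\[
  t_i<\dots<t_p \qquad\text{and}\qquad t_p>\dots>t_j .
\]

Let $c=\cell{o_i}$, and note that the entries of $\ell_c$ never increase. We claim that, for $d=1,\dots,p-i+1$, we have $\ell_c[d]\le o_{i+d-1}$ once $o_{i+d-1}$ has been processed. For $d=1$, this is Line~\ref{line:head}. For $d\ge2$, the interval $o_{i+d-1}$ arrives after $o_{i+d-2}$. At that moment, by induction, $c$ is active and
\[
  \ell_c[d-1]+1\le o_{i+d-2}+1<o_{i+d-1}.
\]
So Line~\ref{line:chain} writes $o_{i+d-1}$ into $\ell_c[d]$, unless $\ell_c[d]\le o_{i+d-1}$ holds already. This proves the claim.

Moreover, $\ell_c[d]>\ell_c[d-1]+1$ holds whenever $\ell_c[d]$ is written in Line~\ref{line:chain}, and later decreases of $\ell_c[d-1]$ preserve this. The final values of $\ell_c[1],\dots,\ell_c[p-i+1]$ are thus $p-i+1$ independent intervals, each satisfying
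\[
  \cell{o_i}\le x\le o_p .
\]

If $p=j$, we are done. Otherwise, $o_j,o_{j-1},\dots,o_{p+1}$ arrive in this order, and we apply the mirrored argument to $c'=\cell{o_j}$. It gives $r_{c'}[d]\ge o_{j-d+1}$ for $d=1,\dots,j-p$, and shows that $r_{c'}[1],\dots,r_{c'}[j-p]$ are $j-p$ independent intervals, each satisfying
\[
  o_{p+1}\le y<\cell{o_j}+1 .
\]
Since $o_{p+1}>o_p+1$, the union of the two sets is independent.
\end{proof}

\subsection{Bounding the Expected Approximation Factor}

We cut $OPT$ into good blocks with the following \emph{scan}. Let $L$ be the smallest index such that $o_1,\dots,o_L$ is not good. Keep $o_1,\dots,o_{L-1}$ as a block, \emph{discard} $o_L$, and start afresh on $o_{L+1},\dots,o_\alpha$. If there is no such $L$, then keep the remaining intervals, if any, as a last block and stop. Let $D$ be the number of discarded intervals.

\begin{lemma}\label{lem:combine}
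In every arrival order, $|OUT|\ge\alpha-D$.
\end{lemma}
\begin{proof}
The kept blocks are good and contain $\alpha-D$ intervals in total. For each of them, take the subset of $K$ given by Lemma~\ref{lem:block}. Suppose that one block ends with $o_j$ and a later one starts with $o_i$. A discarded interval lies between them, so $o_i>o_j+2$, and hence $\cell{o_i}\ge\cell{o_j}+2$. By Observation~\ref{obs:cells}, the union of all these subsets is an independent set of size $\alpha-D$.
\end{proof}

The scan depends on nothing but the arrival times of the optimal intervals. We can thus define $f(m)$ as the expected number of discards when it is run on $m$ intervals with independent uniform arrival times, so that $\bE[D]=f(\alpha)$.

\begin{lemma}\label{lem:quarter}
If $k=4$, then $f(m)\le m/4$ for all $m\ge0$.
\end{lemma}
\begin{proof}
Consider the events
\[
  t_1>t_2<t_3 \qquad\text{and}\qquad t_2>t_3<t_4 .
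\]
Each says that a given one of three times is the smallest, so each has probability $1/3$. They are disjoint, as they order $t_2$ and $t_3$ differently. The first discarded interval is $o_3$ in the first event and $o_4$ in the second. If neither occurs, then $o_1,\dots,o_4$ is good and $o_5$, if it exists, is discarded.

This gives $f(0)=f(1)=f(2)=0$, $f(3)=1/3$ and $f(4)=2/3$, all within the claimed bound. For $m\ge5$, it shows that $L$ is uniform on $\{3,4,5\}$. The event $L=s$ depends only on $t_1,\dots,t_s$, so, conditioned on it, the times $t_{s+1},\dots,t_m$ are still independent and uniform. By induction,
\[
  f(m)=1+\frac{f(m-3)+f(m-4)+f(m-5)}{3}\le 1+\frac{m-4}{4}=\frac m4 . \qedhere
\]
\end{proof}

\subsection{Bounding the Space Used}

\begin{lemma}\label{lem:space}
Algorithm $\cA_k$ stores at most $4k\alpha$ intervals and uses $O(k\alpha)$ words.
\end{lemma}
\begin{proof}
Choosing one input interval from each active even cell gives an independent set, by Observation~\ref{obs:cells}. The same holds for the odd cells, so at most $2\alpha$ cells are ever active. Each has $2k$ variables, and its name $c=\cell{\ell_c[1]}$ needs no extra storage. The output is computed in linear space by the usual left-to-right greedy algorithm on $K$.
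\end{proof}

\subsection{Completing the Analysis}

\MAIN*
\begin{proof}
Algorithm $\cA_4$ is deterministic and makes one pass. By Lemma~\ref{lem:space}, it stores at most $16\alpha$ intervals and uses $O(\alpha)$ words. By Lemmas~\ref{lem:combine} and~\ref{lem:quarter}, $\bE|OUT|\ge\alpha-f(\alpha)\ge\frac34\alpha$.
\end{proof}

\noindent\textit{Remark:} Blocks of one or two intervals are always good, so $D\le\alpha/3$ in every order. By Lemma~\ref{lem:combine}, the same algorithm is therefore a $2/3$-approximation on adversarial order streams.

\section{Conclusion}\label{sec:conclusion}

Two short greedy chains per cell suffice for an expected $3/4$-approximation in random order, and longer chains approach $\frac{e^2-1}{e^2+1}$. Both questions raised in \cite{adhkn26} remain open, and we phrase them in terms of our analysis.
\begin{enumerate}
\item The optimal factor lies between $\frac{e^2-1}{e^2+1}$ and $8/9$. Our scan gives up an interval in every triple that forms a valley. Can a single instance force an algorithm to pay for all valleys at once?
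\item Unit length is used only to separate blocks and to count active cells. Can the cells be replaced by an adaptive partition, so as to beat the factor $1/2$ for intervals of arbitrary lengths?
\end{enumerate}

\appendix

\section{The Expected Approximation Factor for Other Values of \texorpdfstring{$k$}{k}}\label{app:long}

Only Lemma~\ref{lem:quarter} assumed $k=4$. For general $k$, we replace it by a standard renewal bound for waiting times that are ``new better than used in expectation'' (see \cite{bp75}), whose short proof we include.

\LONG*
\begin{proof}
Fix $k\ge2$ and extend $t_1,t_2,\dots$ to an infinite sequence of independent uniform times, so that the index $L\le k+1$ of the first discard is always defined. Let $q_j=\bP(L>j)$. Sub-blocks of good blocks are good, so for $j\ge1$ the number $q_j$ is the probability that a given block of $j$ intervals is good. Exactly $2^{j-1}$ of the $j!$ orders have no valley (see, e.g., \cite{rz00}), since such an order is specified by the set of ranks placed to the left of the largest one. Therefore,
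\[
  \mu_k:=\bE[L]=\sum_{j\ge0}q_j=1+\sum_{j=1}^{k}\frac{2^{j-1}}{j!}.
\]

If a block of $m+j$ intervals is good, then so are its first $m$ and its last $j$ intervals, and these two events are independent. Hence $q_{m+j}\le q_mq_j$ for all $m,j\ge0$, which yields
\begin{equation}\label{eq:overshoot}
  \bE\big[(\mu_k+m-L)\,\mathbf 1_{L>m}\big]=\mu_kq_m-\sum_{j\ge0}q_{m+j}\ge0 .
\end{equation}

We now show that $f(m)\le m/\mu_k$ by induction on $m$, starting from $f(0)=0$. Restarting the scan after $L$, as in Lemma~\ref{lem:quarter}, gives
\[
  f(m)=\sum_{s=1}^{m}\bP(L=s)\big(1+f(m-s)\big)
  \le\frac{\bE\big[(\mu_k+m-L)\,\mathbf 1_{L\le m}\big]}{\mu_k}
  \le\frac{\bE[\mu_k+m-L]}{\mu_k}=\frac{m}{\mu_k},
\]
where the first inequality is the induction hypothesis and the second is \eqref{eq:overshoot}.

By Lemmas~\ref{lem:combine} and~\ref{lem:space}, Algorithm $\cA_k$ has expected approximation factor at least $1-1/\mu_k$ and uses $O(k\,|OPT|)$ words. As $k$ grows, $\mu_k$ tends to $(e^2+1)/2$, and so $1-1/\mu_k$ tends to $\frac{e^2-1}{e^2+1}$. It remains to choose a large enough constant $k$.
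\end{proof}

For $k=2,3,4,5,6$, the bound $1-1/\mu_k$ equals $2/3$, $8/11$, $3/4$, $47/62$ and $143/188>0.76$, respectively.

\end{document}
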